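# Exact Bounds on the Nonlocal Conductivity of Type-II Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wavevector-dependent dc conductivity σ(**k**) of time-dependent Ginzburg-Landau (TDGL) theory is known from expansions about Gaussian or noiseless states and from simulations. We prove an inequality for the full nonlinear theory with thermal noise, valid at every temperature, magnetic field and wavevector, with or without pinning. It bounds σ(**k**) from below by the equilibrium response to a static vector potential. The only dynamical parameter in it is the bare diffusion constant $D=\Gamma\hbar^2/2m$, and the numerical coefficient is optimal. There are four consequences. First, the longitudinal conductivity diverges as $k^{-2}$ in any phase with nonzero superfluid stiffness, including the Kosterlitz-Thouless phase of a film. Second, a thermally fluctuating vortex lattice that superconducts along the field has the same divergence across the field. Third, an equilibrium measurement suffices to establish non-monotonic conductivity in the vortex liquid. Finally, in the disordered phase the fluctuation conductivity is at least the diamagnetic susceptibility divided by $D$, however strong the fluctuations are.

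## I. Introduction

This paper concerns the dc response of a superconductor to an electric field that varies in space. For a homogeneous sample in the linear regime,

$$J_\mu(\mathbf k)=\sigma_{\mu\nu}(\mathbf k)E_\nu(\mathbf k).\tag{1.1}$$

A steady electric field has no curl, so dc current patterns are set by the longitudinal component $\sigma_L(\mathbf k)$. Its dependence on **k** has been used to interpret multiterminal measurements on YBCO [1] in terms of a viscous vortex liquid [2].

Mou, Wortis, Dorsey and Huse [3] described four regimes of $\sigma_L$. It varies as $k^{-2}$ in the Meissner phase. It does so also in an unpinned vortex lattice, apart from a finite flux-flow value at $k=0$. It is non-monotonic in a strongly correlated vortex liquid, and finite and decreasing at high temperature. They obtained the first two regimes from the TDGL equation without noise, the third from phenomenology, and the fourth in the Gaussian approximation.

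Ikeda [4] extended the harmonic theory of the vortex lattice. Blum and Moore [5,6] calculated Gaussian and perturbative terms in a field, and summed the uniform conductivity to all orders in the lowest Landau level. Wortis and Huse [7] found the non-monotonic regime in simulations. Noise magnetometry has prompted further calculations of σ(**k**) [8]. None of this work controls σ(**k**) at general wavevector when fluctuations are strong.

We obtain such control by comparing σ with the kernel $K$ defined by $J_\mu=-K_{\mu\nu}\,\delta A_\nu$. At zero frequency $K$ is an equilibrium quantity, the wavevector-dependent helicity modulus. Our result is that, for a polarization **e** perpendicular to **q**,

$$\tfrac12\left[K_{ee}(\mathbf k+\mathbf q)+K_{ee}(\mathbf k-\mathbf q)\right]\;\le\;K_{ee}(\mathbf k,\omega=iDq^2)\;\le\;K_{ee}(\mathbf k)+Dq^2\sigma_{ee}(\mathbf k).\tag{1.2}$$

We prove this for the lattice-regularized theory, with **q** along a lattice axis and without approximation.

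The derivation combines two known tools. One is the variational form of the Helffer-Sjöstrand representation of a variance [9]. The other is the IMS localization formula for Schrödinger operators [10]. Static correlations have been used before to bound relaxation times [11], most recently in the proof that the dynamic exponent satisfies $z\ge2$ [12]. Those results do not give the conductivity, and to our knowledge Eq. (1.2) is new.

Section II shows that the first inequality in (1.2) is an identity when there is no noise. Section III defines the model and gives the proof. The consequences in zero field are drawn in Section IV, and those in a field in Section V. Section VI summarizes what has and has not been established. Appendix A contains an identity used in the proof, and Appendix B treats a complex relaxation rate. We set $\hbar=e^*=k_B=1$.

## II. States without noise

Consider a stable equilibrium solution of the noiseless TDGL equation that is uniform along some direction ν. Add a small vector potential $\mathbf a\,e^{iqr_\nu+\Omega t}$, where **a** is independent of $r_\nu$ and $a_\nu=0$. In the linearized equation the time derivative contributes $\Omega/\Gamma$ and the gradient term contributes $q^2/2m$. Neither Ω nor $q$ appears anywhere else, so the response depends only on $\Omega+Dq^2$, with $D=\Gamma/2m$. Hence

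$$K_{ee}(\mathbf k+\mathbf q,\omega=0)=K_{ee}(\mathbf k,\omega=iDq^2).\tag{2.1}$$

This parallel between frequency and wavevector is used in Ref. [4].

As an example, take the Meissner state with $|\psi|^2=n$ and wavevector $(k,q)$ in the $xy$ plane. Then

$$K_{xx}=\frac nm\,\frac{\Omega+Dq^2}{\Omega+Dq^2+Dk^2}.\tag{2.2}$$

Setting $\Omega=0$ gives the London kernel. Setting $q=0$ and expanding in Ω gives $\sigma_L=2n/\Gamma k^2$.

Thermal noise spoils this argument, because the configurations being perturbed are no longer uniform along ν. We now show that it can break Eq. (2.1) in only one direction.

## III. The TDGL equation and linear response

### A. The model

As in Ref. [3], the magnetic field does not fluctuate and σ denotes the contribution of the supercurrent. We regularize the theory on a periodic lattice of $N$ sites and unit spacing, in $d\ge2$ dimensions:

$$F=\sum_{\mathbf r,\mu}\frac{1}{2m_\mu}\left|e^{-iA_\mu(\mathbf r)}\psi(\mathbf r+\hat\mu)-\psi(\mathbf r)\right|^2+\sum_{\mathbf r}\left(\alpha_{\mathbf r}|\psi|^2+\tfrac12b_{\mathbf r}|\psi|^4\right).\tag{3.1}$$

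The static vector potential **A** and the coefficients $\alpha_{\mathbf r}$ and $b_{\mathbf r}>0$ are arbitrary, so pinning is included. The masses may be anisotropic, and we put $D_\mu=\Gamma/2m_\mu$. In the gauge with no scalar potential,

$$\Gamma^{-1}\partial_t\psi=-\frac{\partial F}{\partial\psi^*}+\zeta,\qquad\langle\zeta^*(\mathbf r,t)\zeta(\mathbf r',t')\rangle=2\Gamma^{-1}T\,\delta_{\mathbf{rr}'}\delta(t-t'),\tag{3.2}$$

with Γ real and positive.

Regard ψ as a point of $\mathbb R^{2N}$, with gradient ∂ and scalar product $w\cdot w'=\mathrm{Re}\sum_{\mathbf r}w^*w'$. Brackets denote averages with weight $e^{-F/T}$. For a vector field $w(\psi)$ on this space define

$$R(w)=w\cdot\partial F-T\,\partial\cdot w .$$

Integration by parts gives

$$\langle gR(w)\rangle=T\langle w\cdot\partial g\rangle .\tag{3.3}$$

Under Eq. (3.2), observables evolve by $e^{-tH}$, where

$$Hg=\tfrac12\Gamma R(\partial g),\qquad\langle gHg\rangle=\tfrac12\Gamma T\langle|\partial g|^2\rangle .\tag{3.4}$$

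The operator $H$ is self-adjoint and nonnegative. Smooth functions of compact support form a core for it [13].

The supercurrent is $J_\mu(\mathbf r)=-\partial F/\partial A_\mu(\mathbf r)$. For a real field **a** on the bonds, write $J[\mathbf a]=\sum a_\mu J_\mu$ and $j=J[\mathbf a]-\langle J[\mathbf a]\rangle$. The static kernel is the second derivative of the free energy along **a**:

$$K[\mathbf a]=\left\langle\partial_\epsilon^2F[\psi,\mathbf A+\epsilon\mathbf a]\right\rangle_{\epsilon=0}-\frac{\langle j^2\rangle}{T}.\tag{3.5}$$

The Kubo formula at imaginary frequency $i\Omega$ is

$$\sigma_\Omega[\mathbf a]=\frac1T\int_0^\infty dt\,e^{-\Omega t}\langle j(t)j(0)\rangle=\frac1T\left\langle j\,(H+\Omega)^{-1}j\right\rangle.\tag{3.6}$$

The full kernel at that frequency is $K+\Omega\sigma_\Omega$. Since $H\ge0$, $\sigma_\Omega$ increases as Ω decreases, and its limit is the dc conductivity σ.

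### B. The lower bound

Choose an axis ν and an allowed wavevector $q\ne0$ along it. Put

$$c=\cos qr_\nu,\qquad s=\sin qr_\nu,\qquad\tilde q=2\sin(q/2),\qquad\Omega_q=D_\nu\tilde q^{\,2}.$$

We shall prove that **for every $T>0$ and every field a with $a_\nu=0$,**

$$\boxed{\,K[c\mathbf a]+K[s\mathbf a]-K[\mathbf a]\;\le\;\Omega_q\,\sigma_{\Omega_q}[\mathbf a]\;\le\;D_\nu\tilde q^{\,2}\,\sigma[\mathbf a].\,}\tag{3.7}$$

The first step is a variational formula for $K$. For a smooth vector field $w(\psi)$ of compact support, let

$$\mathcal E(\mathbf a,w)=\Big\langle\partial_\epsilon^2F[\psi+\epsilon w,\mathbf A+\epsilon\mathbf a]\big|_{\epsilon=0}+T\sum_{i,l}(\partial_lw_i)^2\Big\rangle,\tag{3.8}$$

where $i$ and $l$ label the $2N$ real coordinates. Appendix A shows that

$$\mathcal E(\mathbf a,w)=K[\mathbf a]+\frac1T\left\langle(j-R(w))^2\right\rangle+\frac T2\sum_{i,l}\left\langle(\partial_iw_l-\partial_lw_i)^2\right\rangle.\tag{3.9}$$

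In particular $K[\mathbf a]\le\mathcal E(\mathbf a,w)$ for every $w$.

The second step is to use $cw$ and $sw$ as trial fields for $c\mathbf a$ and $s\mathbf a$. Here $cw$ means that the component of $w$ at site **r** is multiplied by $\cos qr_\nu$. A bond in direction μ contributes to the second derivative in Eq. (3.8) the amount

$$\frac1{m_\mu}\Big\{|w|^2+|w'|^2+a_\mu^2\,\mathrm{Re}(\psi^*U\psi')-2a_\mu\,\mathrm{Im}(w^*U\psi'+\psi^*Uw')-2\,\mathrm{Re}(w^*Uw')\Big\},\tag{3.10}$$

where $U=e^{-iA_\mu}$ and primes refer to the site $\mathbf r+\hat\mu$.

Every term of $\mathcal E$ is quadratic in $(\mathbf a,w)$. Because $a_\nu=0$, the two factors lie in the same plane $r_\nu=\text{const}$, except in the last term of Eq. (3.10) with $\mu=\nu$. When the two trial energies are added, the single-plane terms are multiplied by $c^2+s^2=1$. These include the on-site terms and the noise term of Eq. (3.8). The exceptional term is multiplied by $cc'+ss'=\cos q$. Therefore

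$$
\begin{aligned}
\mathcal E(c\mathbf a,cw)+\mathcal E(s\mathbf a,sw)&=\mathcal E(\mathbf a,w)+\frac{\tilde q^{\,2}}{m_\nu}\sum_{\mathbf r}\left\langle\mathrm{Re}\,w^*(\mathbf r)\,U\,w(\mathbf r+\hat\nu)\right\rangle\\
&\le\mathcal E(\mathbf a,w)+\frac{\tilde q^{\,2}}{m_\nu}\langle|w|^2\rangle,
\end{aligned}\tag{3.11}
$$

by the Schwarz inequality.

The third step is to choose $w=\frac12\Gamma\,\partial g$. The last term of Eq. (3.9) then vanishes, $R(w)=Hg$, and $\langle|w|^2\rangle=(\Gamma/2T)\langle gHg\rangle$. Equations (3.9) and (3.11) give

$$K[c\mathbf a]+K[s\mathbf a]-K[\mathbf a]\le\frac1T\left[\langle(j-Hg)^2\rangle+\Omega_q\langle gHg\rangle\right].\tag{3.12}$$

This holds for smooth $g$ of compact support. Since these form a core, it holds on the whole domain of $H$.

Now take $g=(H+\Omega_q)^{-1}j$. Then $j-Hg=\Omega_qg$, and the right side becomes

$$\frac{\Omega_q}{T}\langle g(H+\Omega_q)g\rangle=\Omega_q\,\sigma_{\Omega_q}[\mathbf a].$$

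This proves Eq. (3.7).

The bound holds with $\sigma_\Omega$ in place of σ for every $\Omega\le\Omega_q$, and its constants do not depend on $N$. It therefore survives the thermodynamic limit, taken either before or after the dc limit. The proof also applies to the fixed-amplitude (XY) model, where $w$ is real and the interplane term carries a cosine in place of $U$.

### C. Longitudinal fields

Extend the quadratic forms to complex fields by $K[\mathbf a]=K[\mathrm{Re}\,\mathbf a]+K[\mathrm{Im}\,\mathbf a]$. Define $K_{\mu\nu}(\mathbf k)$ by

$$K[\mathbf e\,e^{i\mathbf k\cdot\mathbf r}]=N\,\mathbf e^*\!\cdot K(\mathbf k)\cdot\mathbf e,$$

with **r** at the bond midpoints, and define $\sigma_{\mu\nu}(\mathbf k)$ in the same way. With pinning, these are the diagonal Fourier components for one realization. Since

$$K[c\mathbf a]+K[s\mathbf a]=\tfrac12\left(K[e^{iqr_\nu}\mathbf a]+K[e^{-iqr_\nu}\mathbf a]\right),$$

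Eq. (3.7) yields Eq. (1.2), with $q$ replaced by $\tilde q$.

Gauge invariance gives $K(\mathbf p)\cdot\tilde{\mathbf p}=0$, where $\tilde p_\mu=2\sin(p_\mu/2)$. Take $\mathbf k\neq0$ with $k_\nu=0$, and take $\mathbf e=\tilde{\mathbf k}$. Then $K_{ee}(\mathbf k)=0$, and

$$\tilde{\mathbf k}\cdot K(\mathbf k\pm q\hat\nu)\cdot\tilde{\mathbf k}=\tilde q^{\,2}K_{\nu\nu}(\mathbf k\pm q\hat\nu).$$

The factors of $\tilde q^{\,2}$ cancel in Eq. (1.2). This leaves the left half of

$$\boxed{\;\frac{\bar K_{\nu\nu}(\mathbf k,q)}{D_\nu}\;\le\;\tilde k^2\sigma_L(\mathbf k)\;\le\;\frac{2n}{\Gamma}\qquad\text{for all }q\ne0.\;}\tag{3.13}$$

Here $\bar K$ is the mean of the values at $\mathbf k\pm q\hat\nu$, and $n$ is the spatial average of $\langle|\psi|^2\rangle$.

To obtain the right half, let $\mathbf a=\nabla\phi$ and $v=i\phi\psi$. Gauge invariance of $F$ gives $J[\nabla\phi]=v\cdot\partial F$. Also $\partial\cdot v=0$, so $j=R(v)$. With $g=(H+\Omega)^{-1}j$, Eqs. (3.3) and (3.4) give

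$$\sigma_\Omega=\langle v\cdot\partial g\rangle,\qquad\sigma_\Omega\ge\tfrac12\Gamma\langle|\partial g|^2\rangle .$$

The Schwarz inequality then gives $\sigma_\Omega\le(2/\Gamma)\langle|v|^2\rangle$. Adding the results for $\phi=\cos\mathbf k\cdot\mathbf r$ and $\phi=\sin\mathbf k\cdot\mathbf r$ completes Eq. (3.13).

The coefficients cannot be improved. In the clean Meissner state with isotropic mass, $K$ tends to the London kernel as $T\to0$. The left side of Eq. (3.13) is then $(2n/\Gamma)\,\tilde k^2/(\tilde k^2+\tilde q^{\,2})$, which meets the right side for $q\ll k$.

## IV. Zero magnetic field

Take a clean sample with isotropic mass. For **p** in the $xy$ plane, gauge invariance fixes the in-plane block of the kernel to be

$$K_{\mu\nu}(\mathbf p)=\chi(\mathbf p)\,(\tilde p^2\delta_{\mu\nu}-\tilde p_\mu\tilde p_\nu).\tag{4.1}$$

Here χ is the wavevector-dependent diamagnetic susceptibility, counted positive for diamagnetism. The transverse kernel is $K_T=\tilde p^2\chi$. With **k** along $x$ and $\nu=y$, Eq. (3.13) reads

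$$D\,\sigma_L(k)\ge\chi(k,q)\qquad\text{for all }q\neq0.\tag{4.2}$$

Wherever the infinite-volume χ is continuous, this gives $D\sigma_L(k)\ge\chi(k)$.

### A. Meissner phase

The Meissner phase is defined by $K_T(\mathbf p)\to\Upsilon>0$ as $p\to0$. In Eq. (4.2) put $q=\epsilon k$, let $k\to0$, and then let $\epsilon\to0$. Together with the upper bound in Eq. (3.13), this gives

$$\frac{\Upsilon}{D}\le\liminf_{k\to0}k^2\sigma_L(k)\le\limsup_{k\to0}k^2\sigma_L(k)\le\frac{n}{mD}.\tag{4.3}$$

Thus the $k^{-2}$ law holds throughout the phase, whatever vortex pairs or loops are thermally excited. Its amplitude lies between the values given by the renormalized stiffness Υ and the bare stiffness $n/m$.

No long-range order was assumed. The result therefore covers a film at every temperature at which its stiffness is nonzero, although $\langle\psi\rangle=0$ there. If we use the Nelson-Kosterlitz relation $\Upsilon\ge2T/\pi$ [14], the sheet conductance obeys, in ordinary units,

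$$\liminf_{k\to0}k^2\sigma_L(k)\ge\frac2\pi\left(\frac{e^*}{\hbar}\right)^2\frac{k_BT}{D}\tag{4.4}$$

up to and including the transition temperature.

### B. Disordered phase

Above $T_c$ the response $K_{xx}(0)$ to a uniform twist vanishes in a large sample. Equation (1.2) at $\mathbf k=0$ then gives

$$\sigma(0)\ge\frac{\chi(0)}{D}.\tag{4.5}$$

This relation between paraconductivity and fluctuation diamagnetism holds inside the critical region as well as outside it.

In the vortex-plasma description of a film [15], $\chi/\sigma$ is the vortex diffusion constant. Equation (4.5) says that it cannot exceed $D$. An unexpectedly large value of $\chi/\sigma$ has been reported in La$_{2-x}$Sr$_x$CuO$_4$ [16]. Any account of such data by Eq. (3.2) needs a bare $D$ at least as large, whatever is assumed about vortices.

At $T_c$ in three dimensions, static scaling gives $K_T=CTk$. Equation (4.2) then requires $\sigma_L\ge CT/Dk$, consistent with $z\ge2$ [12].

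The transverse conductivity, which noise magnetometry probes, is also bounded. Take **k**, **e** and **q** along $x$, $y$ and $z$ in Eq. (1.2). Where $K_T$ is isotropic and smooth, the limit $q\to0$ gives

$$D\sigma_T(k)\ge\frac{dK_T}{d(k^2)}.\tag{4.6}$$

### C. Comparison with the Gaussian approximation

For $d<4$, the continuum Gaussian conductivity of Ref. [3] and the standard one-loop susceptibility can be written as

$$D\sigma_L(k)=TI\int_0^1du\,u\,G(u),\qquad\chi(k)=TI\int_0^1du\,u^2\,G(u),\tag{4.7}$$

where

$$I=\int\frac{d^dp}{(2\pi)^d}\frac1{(p^2+\xi^{-2})^2},\qquad G(u)=\left[1+(k\xi/2)^2(1-u^2)\right]^{d/2-2}.$$

The bound $D\sigma_L\ge\chi$ reduces to $u\ge u^2$. The ratio $\chi/D\sigma_L$ is $2/3$ at $k=0$. At large $k\xi$ it tends to $\pi/4$ for $d=3$ and to 1 for $d=2$. The equilibrium bound thus gives at least two thirds of the Gaussian conductivity at every wavevector.

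## V. Nonzero magnetic field

Let **B** lie along $z$ in a bulk or layered sample. For a vortex lattice the useful choice is $\nu=z$, because the in-plane stiffness of an unpinned lattice vanishes.

### A. Vortex lattice

For **k** in the $xy$ plane, Eq. (3.13) becomes

$$\tilde k^2\sigma_L(\mathbf k)\ge\frac{\bar K_{zz}(\mathbf k,q)}{D_z}.\tag{5.1}$$

The limit of $K_{zz}$ as $q\to0$ and then $k\to0$ is the helicity modulus $\Upsilon_z$. A nonzero value defines superconductivity along the field, which is the equilibrium signature of the vortex lattice [17]. Hence

$$\liminf_{k\to0}k^2\sigma_L(\mathbf k)\ge\frac{\Upsilon_z}{D_z}=\frac{2m_z\Upsilon_z}{\Gamma}.\tag{5.2}$$

Without noise $m_z\Upsilon_z=n$, and the two bounds in Eq. (3.13) coincide. They reproduce the $k^{-2}$ law of Refs. [3,4].

Equation (5.2) extends that law to nonzero temperature without using elasticity theory. An unpinned lattice has a finite flux-flow conductivity at $k=0$ [3], so the discontinuity there persists for as long as $\Upsilon_z>0$. Conversely, any process that keeps $\sigma_L$ bounded as $k\to0$, such as the motion of vacancies or interstitials, must destroy superconductivity along the field.

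Since Eq. (3.13) allows arbitrary disorder, the $k^{-2}$ law also holds in any pinned lattice or glass with nonzero transverse stiffness. This was anticipated in Ref. [3].

### B. Vortex liquid

In the liquid $\Upsilon_z=0$, but $K_{zz}$ may still be large at finite $k$. By Eq. (5.1),

$$\bar K_{zz}(\mathbf k,q)>D_z\tilde k^2\sigma_{xx}(0)\quad\Longrightarrow\quad\sigma_L(\mathbf k)>\sigma_{xx}(0).\tag{5.3}$$

The upper bound in Eq. (3.13) forces $\sigma_L$ back down at large $k$. Equation (5.3) is therefore a sufficient condition for the non-monotonic regime.

The condition becomes purely static in the lowest-Landau-level approximation. There $\sigma_{xx}(0)=n\,l_H^2/\Gamma$ to all orders [6], with $l_H=B^{-1/2}$. Let $f(k)=m_z\bar K_{zz}/n$ be the fraction of the full stiffness that survives at wavevector $k$. Then

$$\frac{\sigma_L(k)}{\sigma_{xx}(0)}\ge\frac{2f(k)}{(kl_H)^2}.\tag{5.4}$$

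The conductivity is non-monotonic as soon as $f(k)>(kl_H)^2/2$ for some $k$. An equilibrium simulation can test this without computing a viscosity.

### C. Uniform electric field

Finally, take $\mathbf k=0$, $\mathbf e=\hat x$ and $\nu=z$ in Eq. (1.2):

$$D_z\,\sigma_{xx}(0)\ge\frac{K_{xx}(q\hat z)-K_{xx}(0)}{\tilde q^{\,2}}.\tag{5.5}$$

In a liquid or an unpinned lattice $K_{xx}(0)=0$. The perturbation $a_x(z)$ tilts the field, and at small $q$ the right side is the second derivative of the free energy density with respect to $B_y$. In an isotropic material the free energy depends only on $|\mathbf B|$, so this derivative equals $-M/B$, where $M$ is the magnetization. Thus, for a diamagnetic state,

$$\sigma_{xx}(0)\ge\frac{|M|}{DB}.\tag{5.6}$$

Near $H_{c2}$, Eq. (5.6) with an equality sign is the classical flux-flow result [18]. By Eq. (2.1), equality holds for the noiseless lattice at every field. It also holds in the lowest Landau level at every temperature, where $|M|=n/2m$. In general, thermal fluctuations can only raise the conductivity above this value.

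## VI. Discussion and Conclusions

We have shown that in TDGL theory the static response at wavevector $\mathbf k+\mathbf q$ is bounded by the dynamic response at **k** and imaginary frequency $iDq^2$. Equations (3.7) and (3.13) are exact for the regularized nonlinear theory. They replace the noiseless arguments of Ref. [3] for the two ordered phases by statements valid at nonzero temperature. They also give a lower bound that remains valid where the Gaussian calculation fails. This bound contains no cutoff-dependent coefficient.

The applications in Sections IV and V take their equilibrium input from elsewhere. This input consists of the stiffness of the ordered phases, static scaling, and the long-wavelength tilt response. Equation (5.4) also uses the lowest-Landau-level approximation.

Two predictions of Ref. [3] are not settled here. We have not proved that $\sigma_L$ is monotonic throughout the zero-field disordered phase. Nor have we shown that a particular vortex liquid satisfies the condition (5.3). Fluctuations of the electromagnetic field lie outside the model.

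The bounds can be tested directly. Since $\chi/\sigma=2D/3$ in the Gaussian regime, $D$ can be measured well above $T_c$. Equations (4.5) and (5.6) then constrain the critical region and the vortex liquid with no adjustable parameter. A violation would show that relaxational dynamics with that value of $D$ does not describe the material.

## Appendix A: The variational identity

Repeated indices are summed. Put $g=R(w)$ in Eq. (3.3):

$$\frac{\langle R(w)^2\rangle}{T}=\left\langle w_iw_l\,\partial_i\partial_lF+w_i(\partial_iw_l)\,\partial_lF-Tw_i\,\partial_i\partial_lw_l\right\rangle.\tag{A1}$$

Next apply Eq. (3.3), with $g=1$, to the vector field whose $l$th component is $w_i\partial_iw_l$:

$$\left\langle w_i(\partial_iw_l)\,\partial_lF\right\rangle=T\left\langle(\partial_lw_i)(\partial_iw_l)+w_i\,\partial_i\partial_lw_l\right\rangle.\tag{A2}$$

Substituting Eq. (A2) in Eq. (A1) gives

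$$\frac{\langle R(w)^2\rangle}{T}=\left\langle w_iw_l\,\partial_i\partial_lF+T(\partial_lw_i)(\partial_iw_l)\right\rangle.\tag{A3}$$

Equation (3.3) also gives $\langle jR(w)\rangle=T\langle w\cdot\partial J[\mathbf a]\rangle$. Write $F_{aa}$ for the second derivative in Eq. (3.5). Then

$$K[\mathbf a]+\frac{\langle(j-R(w))^2\rangle}{T}=\left\langle F_{aa}-2w\cdot\partial J[\mathbf a]+w_iw_l\,\partial_i\partial_lF+T(\partial_lw_i)(\partial_iw_l)\right\rangle.\tag{A4}$$

The first three terms on the right are the second derivative in Eq. (3.8). Moreover,

$$(\partial_lw_i)(\partial_lw_i)-(\partial_lw_i)(\partial_iw_l)=\tfrac12\sum_{i,l}(\partial_iw_l-\partial_lw_i)^2 .$$

Equation (3.9) follows.

## Appendix B: Complex relaxation rate

Let $\Gamma=\Gamma_1+i\Gamma_2$ with $\Gamma_1>0$, as is needed for a Hall effect. The noise strength in Eq. (3.2) becomes $2T\,\mathrm{Re}\,\Gamma^{-1}$. The weight $e^{-F/T}$ is still stationary, and now $Hg=R(\tfrac12\Gamma^*\partial g)$.

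In a time-dependent vector potential, write the distribution as the instantaneous equilibrium weight times $1+h$. To first order,

$$\partial_th=-H^\dagger h+\frac{J[\mathbf E]-\langle J[\mathbf E]\rangle}{T}.$$

Hence Eq. (3.6) still gives the symmetric, dissipative part of the conductivity.

Let $g=(H+\Omega)^{-1}j$ and $W=\tfrac12\Gamma^*\partial g$, so that $j=\Omega g+R(W)$. Define a real rate by $1/\Gamma_{\rm e}=\mathrm{Re}\,\Gamma^{-1}$. By Eq. (3.3),

$$\sigma_\Omega=\frac\Omega T\langle g^2\rangle+\frac{\Gamma_1}2\langle|\partial g|^2\rangle=\frac\Omega T\langle g^2\rangle+\frac2{\Gamma_{\rm e}}\langle|W|^2\rangle.\tag{B1}$$

For any test function $y$ we have $\langle jy\rangle=\Omega\langle gy\rangle+T\langle W\cdot\partial y\rangle$. Completing the two squares gives

$$\frac{2\langle jy\rangle-\Omega\langle y^2\rangle}{T}-\frac{\Gamma_{\rm e}}2\langle|\partial y|^2\rangle\le\sigma_\Omega.\tag{B2}$$

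The supremum of the left side over $y$ is $\sigma_\Omega$ for the model with the real rate $\Gamma_{\rm e}$. All the lower bounds in this paper therefore hold for complex Γ, with $D_\mu=1/(2m_\mu\,\mathrm{Re}\,\Gamma^{-1})$.
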